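\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{summary}[theorem]{Summary}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\bad}{\operatorname{Bad}}
\newcommand{\conc}{{}^\frown}
\newcommand{\es}{\langle\rangle}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\btau}{\boldsymbol\tau}

\title[Maximal order types of trees with gap condition]{Maximal order types of trees\\ with Friedman's gap condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

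\begin{document}

\begin{abstract}
The finite trees with $n$ labels are well quasi-ordered by embeddings that satisfy H.~Friedman's gap condition. For $n=1$ the maximal order type of this quasi-order is the small Veblen ordinal. We compute the maximal order type for every~$n$. Our result covers the weak and the strong gap condition, planar and unordered trees, and additional labels from a well quasi-order at the leaves. The answer is an explicit term in the collapsing functions $\vartheta_0,\dots,\vartheta_{n-1}$. For two labels and the weak gap condition it is $\vartheta_0(\vartheta_1(\Omega_2^\omega)^\omega)$. The upper bound adapts a finitary recursion that A.~Freund and M.~Rathjen have used to derive bar induction from derivatives of normal functions. In our setting this recursion takes the place of the minimal bad sequence argument.
\end{abstract}

\maketitle

\section{Introduction}

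A quasi-order $Q$ is a well quasi-order if every infinite sequence $q_0,q_1,\ldots$ in~$Q$ admits indices $a<b$ with $q_a\leq q_b$. Once equivalent elements are identified, all linear extensions of such an order are well-founded. D.~de Jongh and R.~Parikh~\cite{dejongh-parikh} have shown that the supremum of their order types is attained. This ordinal is called the maximal order type of~$Q$ and is denoted by~$o(Q)$. For example, the finite trees from Kruskal's theorem have the small Veblen ordinal as their maximal order type, by work of D.~Schmidt~\cite{schmidt} (see also~\cite{rathjen-weiermann}).

Now consider finite rooted trees in which each vertex carries a label from $\{0,\dots,n-1\}$. A weak gap embedding between two such trees is an injection~$h$ on the vertices that preserves labels and infima and has the following property:
\begin{enumerate}[label=(\roman*)]
\item If $v$ is a child of $u$, then the label of any vertex strictly between $h(u)$ and $h(v)$ is at least the label of~$v$.
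\end{enumerate}
We speak of a strong gap embedding if the following holds as well:
\begin{enumerate}[label=(\roman*),resume]
\item If $v$ is the root, then the label of any proper ancestor of $h(v)$ is at least the label of~$v$.
\end{enumerate}
H.~Friedman has proved that gap embeddability is a well quasi-order for every~$n$, and that $\Pi^1_1$-comprehension does not suffice to establish this fact (see~\cite{simpson85}). His theorem is the source of the known independence results for graph minors~\cite{frs}. To the best of our knowledge, the maximal order type of Friedman's trees has not been determined for any $n\geq2$. The present paper determines it for all~$n$.

To state the result we write $\Omega_0=0$ and $\Omega_j=\aleph_j$ for $j>0$. We use collapsing functions $\vartheta_j$ with values between $\Omega_j$ and $\Omega_{j+1}$, which are recalled in Section~\ref{sect:prelim}. Starting with $G_0(\gamma)=\gamma$, we define functions $F_m$ and $G_m$ by
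\begin{equation*}
F_m(\Omega_j+\gamma)=\vartheta_j\big(G_{m-1}(\Omega_{j+1})^\omega+\gamma\big)\quad\text{for $\gamma<\Omega_{j+1}$},\qquad G_m=G_{m-1}\circ F_m.
\end{equation*}
We will prove the following, both for unordered and for planar trees:
\begin{enumerate}[label=(\arabic*)]
\item The trees with $n$ labels have maximal order type $F_n(0)$ under weak gap embeddings.
\item They have maximal order type $G_n(0)$ under strong gap embeddings.
\item If we allow additional leaves with labels from a well quasi-order~$X$ with $o(X)<\aleph_\omega$, then the value in~(2) becomes $G_n(o(X))$.
\end{enumerate}
For $n=1$ we recover the small Veblen ordinal $F_1(0)=G_1(0)=\vartheta_0(\Omega_1^\omega)$. The next values are
\begin{align*}
F_2(0)&=\vartheta_0\big(\vartheta_1(\Omega_2^\omega)^\omega\big),\\
G_2(0)&=\vartheta_0\big(\Omega_1^\omega+\vartheta_0(\vartheta_1(\Omega_2^\omega)^\omega)\big),\\
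F_3(0)&=\vartheta_0\big(\vartheta_1(\Omega_2^\omega+\vartheta_1(\vartheta_2(\Omega_3^\omega)^\omega))^\omega\big).
\end{align*}

Let us explain informally where these terms come from. Write $W(Y)$ for the finite sequences of trees with labels $1,\dots,n-1$ and additional leaves from~$Y$. The trees with root label zero form the least solution of $T\cong W(T)$. A.~Weiermann~\cite{weiermann09} has proposed that such a fixed point should satisfy
\begin{equation*}
o(T)=\vartheta_0(o(W(\Omega_1)))
\end{equation*}
whenever $W$ is a natural and sufficiently large constructor. The order $W(\Omega_1)$ is itself built from fixed points. If one applies the proposed formula to these as well, with $\Omega_2$ in the role of $\Omega_1$ and so on, then one arrives at our terms. The obstacle is the upper bound. The usual proof that $T$ is a well quasi-order chooses a minimal bad sequence~\cite{nash-williams} and provides no ordinal. Furthermore, the value $o(W(\Omega_1))$ alone does not tell us which countable ordinals are needed to measure a given bad sequence in~$W(T)$. We require a stronger induction hypothesis, which records this information and survives the passage to a fixed point.

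To obtain it we use the central idea of Freund and Rathjen~\cite{freund-rathjen}. They deduce $\Pi^1_1$-bar induction from the existence of derivatives of normal functions. The obvious argument would bound the order types of certain trees by transfinite induction, which is the very principle at stake. Instead they embed all trees into a fixed point at once. To compute one value of the embedding, they feed finitely many earlier values into a functor and then apply the fixed point map. Since the functor inspects only finite data, this is an ordinary recursion on finite objects, and its correctness can be verified along the same recursion (see~\cite[Section~3]{freund-rathjen}). We treat the minimal bad sequence argument as they treat bar induction. Our functor turns an assignment of ordinals to the bad sequences in~$Y$ into such an assignment for~$W(Y)$, and our fixed point map is~$\vartheta_j$. The resulting assignment for~$T$ depends again on finite data only, so that the construction can be iterated.

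The paper is organized as follows. Section~\ref{sect:prelim} presents the trees as iterated fixed points and introduces the relevant ordinal functions. In Section~\ref{sect:local} we formulate the induction hypothesis and verify it for finite sequences. Section~\ref{sect:upper} contains the finitary recursion, which yields the upper bounds. The matching lower bounds are proved in Section~\ref{sect:lower}, which ends with the official statement of (1), (2) and~(3) in Theorem~\ref{thm:main} and Corollary~\ref{cor:friedman}. For a first impression it is enough to read the definitions in Sections~\ref{sect:prelim} and~\ref{sect:local} together with Summaries~\ref{sum:upper} and~\ref{sum:lower}.

We now compare our result with earlier work. Friedman's independence proof embeds ordinal notations into his trees. It shows that their maximal order types exhaust the proof-theoretic ordinal of $\Pi^1_1$-comprehension as $n$ grows, but it does not give the value for a fixed~$n$. Exact results for sequences with gap condition, i.\,e.~for trees without branching, are due to K.~Sch\"utte and S.~Simpson~\cite{schuette-simpson}, to Rathjen, J.~Van der Meeren and Weiermann~\cite{rvw-sequences}, and recently to P.~Uftring~\cite{uftring}. The closest result on trees is due to Van der Meeren, Rathjen and Weiermann~\cite{vrw-howard}, who show that a class of trees with two labels and restricted branching has the Bachmann-Howard ordinal as its maximal order type. They have also confirmed Weiermann's formula for constructors that involve multisets~\cite{vrw-veblen}. The problem for Friedman's full class of trees motivates these papers and the thesis~\cite{vandermeeren}.

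Several of our tools are taken from the literature. The description of the gap condition by iterated fixed points (Lemma~\ref{lem:decompose}) is due to Freund~\cite{freund-gap}, who has studied the parallel construction for linear orders in~\cite{freund-bh}. Assignments of ordinals to bad sequences are known as reifications. Our treatment of finite sequences (Proposition~\ref{prop:higman}) is a version of the argument in~\cite{schuette-simpson,simpson88}, and reifications for Kruskal's theorem appear in~\cite{rathjen-weiermann,hasegawa}. The embeddings in Section~\ref{sect:lower} follow a pattern that is familiar from~\cite{vrw-howard,frw}. What we add is control over the ordinal parameters at all levels simultaneously, in both directions.

Let us also point out two limitations. We do not prove Weiermann's formula for arbitrary constructors. Our recursion exploits an absorption law that holds because the branching of our trees is unbounded. Secondly, we work in $\mathbf{ZFC}$ and do not formalize the argument in second order arithmetic.

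\section{Gap trees and collapsing functions}\label{sect:prelim}

In this section we introduce the two sides of our equations. A finite sequence $\langle q_0,\dots,q_{k-1}\rangle$ in a quasi-order $Q$ is bad if $q_a\not\leq q_b$ holds for all $a<b<k$. Note that a bad sequence has no repeated entries. We write $\bad(Q)$ for the set of finite bad sequences, including the empty sequence~$\es$.

\begin{definition}
A ranking of $Q$ is a function $\rho$ from $\bad(Q)$ to the ordinals such that $\rho(\bs\conc\langle q\rangle)<\rho(\bs)$ holds whenever $\bs\conc\langle q\rangle$ is bad. The ordinal $|\rho|=\rho(\es)$ is called the top of~$\rho$. A function $h:P\to Q$ between quasi-orders is a quasi-embedding if $h(p)\leq h(p')$ implies $p\leq p'$.
\end{definition}

Clearly $Q$ has a ranking precisely if it is a well quasi-order. We will use the following classical result (see~\cite{dejongh-parikh,kriz-thomas}): in this case, $o(Q)$ is both the least top of a ranking of~$Q$ and the largest ordinal that has a quasi-embedding into~$Q$. In particular, a quasi-embedding of $P$ into $Q$ witnesses $o(P)\leq o(Q)$.

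For a quasi-order $Y$ we write $Y^*$ for the set of finite sequences in~$Y$. We declare that $\langle y_0,\dots,y_{k-1}\rangle\leq\langle z_0,\dots,z_{l-1}\rangle$ holds if there is an injection $h:k\to l$ with $y_a\leq z_{h(a)}$ for all~$a<k$. In the \emph{planar case} we demand that $h$ is increasing. In the \emph{unordered case} there is no further condition. The present section applies to both cases.

\begin{definition}\label{def:trees}
Consider a number $m$ and a quasi-order~$X$. The set $T_m(X)$ contains an atom $\overline x$ for each $x\in X$. It contains a compound term $l\star\sigma$ for each $l<m$ and each finite sequence $\sigma$ of terms that were already constructed. We call $l$ the root label of this term. Recursively, we stipulate that $s\leq t$ holds precisely in the following cases:
\begin{enumerate}[label=(\roman*)]
\item We have $s=\overline x$ and $t=\overline y$ with $x\leq y$ in~$X$.
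\item We have $s=l\star\sigma$ and $t=l\star\tau$ with $\sigma\leq\tau$ in $T_m(X)^*$.
\item We have $t=l\star\tau$ and $s\leq t'$ for some entry $t'$ of $\tau$, and $s$ is an atom or has root label at most~$l$.
\end{enumerate}
For $m>0$, the suborder $T^-_m(X)\subseteq T_m(X)$ consists of the atoms and the terms with root label zero. We also put $W_m(X)=T_{m-1}(X)^*$.
\end{definition}

The elements of $T_n(\emptyset)$ are the trees with $n$ labels, and $s\leq t$ holds precisely if there is a strong gap embedding of $s$ into~$t$ (cf.~\cite{freund-gap}). Indeed, clause~(ii) covers the embeddings that map root to root, and clause~(iii) covers all others. In the planar case the embeddings must also respect the order of the children. The atoms of $T_n(X)$ are the additional leaves from statement~(3) of the introduction. We identify $T_0(X)$ with~$X$.

The support $\supp(t)\subseteq X$ of a term or sequence $t$ is the finite set of all $x$ such that $\overline x$ occurs in~$t$. A function $h:X\to Y$ induces functions $T_m(h)$, $T^-_m(h)$ and~$W_m(h)$, which replace each atom $\overline x$ by $\overline{h(x)}$.

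\begin{lemma}\label{lem:basic}
Let $V$ be one of $T_m$, $T_m^-$ and $W_m$.
\begin{enumerate}[label=(\alph*)]
\item Each $V(X)$ is a quasi-order. If $Y$ is a suborder of $X$, then $V(Y)$ is a suborder of~$V(X)$.
\item In $T_m(X)$ we have $\overline x\leq t$ precisely if there is a $y\in\supp(t)$ with $x\leq y$. No compound term lies below an atom.
\item If we have $s\leq t$ in $V(X)$, then each element of $\supp(s)$ lies below some element of $\supp(t)$.
\item If $h$ is a quasi-embedding, then so is $V(h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a), (b) and (d) are shown by induction over the length of terms. For transitivity one notes that an inequality between compound terms entails the same inequality between their root labels. Part~(c) follows from~(b) and transitivity.
\end{proof}

The next result, which is due to Freund~\cite{freund-gap}, exhibits $T_m^-(X)$ as a fixed point. We include the short proof because we need the planar case as well.

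\begin{lemma}\label{lem:decompose}
For $m>0$ we have an isomorphism $\pi:T_{m-1}(T^-_m(X))\to T_m(X)$ with
\begin{equation*}
\pi(\overline t)=t,\qquad\pi(l\star\langle u_0,\dots,u_{k-1}\rangle)=(l+1)\star\langle\pi(u_0),\dots,\pi(u_{k-1})\rangle.
\end{equation*}
Furthermore, $\kappa(\langle u_0,\dots,u_{k-1}\rangle)=0\star\langle\pi(u_0),\dots,\pi(u_{k-1})\rangle$ defines a bijection between $W_m(T^-_m(X))$ and the compound terms in $T^-_m(X)$. We have
\begin{equation*}
\kappa(\sigma)\leq\kappa(\tau)\quad\Leftrightarrow\quad\sigma\leq\tau\text{ or }\kappa(\sigma)\leq t\text{ for some }t\in\supp(\tau).
\end{equation*}
Each $t\in\supp(\tau)$ is a proper subterm of $\kappa(\tau)$ and satisfies $t\leq\kappa(\tau)$.
\end{lemma}
\begin{proof}
The map $\pi$ is bijective, since any term outside of $T^-_m(X)$ has a positive root label. We show by induction that $u\leq v$ is equivalent to $\pi(u)\leq\pi(v)$. If both terms are atoms, this holds by definition. If both are compound, the same clauses apply on the two sides. If only $u$ is an atom, then $\pi(u)$ is an atom or has root label zero. So on both sides only clause~(iii) can apply, and its condition on labels is satisfied. If only $v$ is an atom, then both inequalities fail, because a term with positive root label lies below no element of $T^-_m(X)$.

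It follows that $\kappa$ is a bijection and that clause~(ii) for $\kappa(\sigma)\leq\kappa(\tau)$ amounts to $\sigma\leq\tau$. For any $s\in T^-_m(X)$, clause~(iii) yields $s\leq\kappa(\tau)$ precisely if $\overline s\leq u$ holds for an entry $u$ of~$\tau$. By Lemma~\ref{lem:basic}(b) this means that $s$ lies below an element of~$\supp(\tau)$. The remaining claims follow.
\end{proof}

We now turn to ordinals. Let us fix a number $N>0$, which can be as large as we like. We say that $\gamma$ has level~$j$ if we have $\Omega_j\leq\gamma<\Omega_{j+1}$. An $\varepsilon$-number is an ordinal $\xi=\omega^\xi$, and $\oplus$ denotes the natural sum. The following is the stepwise version of the usual collapsing functions (cf.~\cite{rathjen-weiermann,wilken}).

\begin{definition}\label{def:theta}
We proceed by downward recursion on $i<N$. For an ordinal $\xi\leq\Omega_{i+1}$, let $H_i(\xi)$ be the closure of $\xi\cup\{0,\Omega_{i+1},\dots,\Omega_N\}$ under addition, the map $\alpha\mapsto\omega^\alpha$ and the functions $\vartheta_j$ with $i<j<N$. By recursion on $\alpha\in H_i(\Omega_{i+1})$, we define $\vartheta_i(\alpha)$ as the least $\varepsilon$-number $\xi>\Omega_i$ such that we have
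\begin{equation*}
\alpha\in H_i(\xi)\qquad\text{and}\qquad\vartheta_i(\beta)<\xi\text{ for all }\beta\in H_i(\xi)\cap\alpha.
\end{equation*}
A hull of level~$i$ is a set $H_i(\xi)$ for an $\varepsilon$-number $\xi$ with $\Omega_i<\xi<\Omega_{i+1}$.
\end{definition}

For $i<j$ we have $H_i(\xi)\subseteq H_j(\Omega_{j+1})$, so that $\vartheta_j$ is defined on all of $H_i(\xi)$. The sets $H_i(\xi)$ increase continuously with~$\xi$, and they have size below $\Omega_{i+1}$ for $\xi<\Omega_{i+1}$. As $\Omega_{i+1}$ is regular, it follows that $\vartheta_i(\alpha)$ exists and has level~$i$. The definition immediately yields
\begin{equation}\label{eq:theta}
\beta<\alpha\text{ and }\beta\in H_i(\vartheta_i(\alpha))\quad\Rightarrow\quad\vartheta_i(\beta)<\vartheta_i(\alpha).
\end{equation}
Since we have $\beta\in H_i(\vartheta_i(\beta))$, this shows that $\vartheta_i$ is injective.

\begin{lemma}\label{lem:hulls}
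Any hull $H=H_i(\xi)$ has the following properties:
\begin{enumerate}[label=(\alph*)]
\item We have $H\cap\Omega_{i+1}=\xi$.
\item An ordinal with Cantor normal form $\omega^{\alpha_1}+\dots+\omega^{\alpha_k}$ lies in $H$ precisely if the exponents $\alpha_1,\dots,\alpha_k$ do. In particular, $H$ is closed under natural sums and ordinal multiplication, and $\alpha+\beta\in H$ implies $\beta\in H$.
\item For $i<j<N$ we have $\vartheta_j(\alpha)\in H$ precisely if we have $\alpha\in H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(a) holds because $\xi$ is an $\varepsilon$-number and the values of $\vartheta_j$ for $j>i$ lie above~$\Omega_{i+1}$. In (b) and~(c), the directions from right to left hold by definition. The converse directions follow by induction over the generation of~$H$. Here we use that the exponents of a sum are among those of the summands, that sums and powers produce no new $\varepsilon$-numbers, and that the $\vartheta_j$ are injective with disjoint ranges that contain none of the~$\Omega_l$.
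\end{proof}

We can now define the functions from the introduction officially.

\begin{definition}\label{def:FG}
Let $G_0$ be the identity. For $0<m\leq N$ we define functions $F_m$ and $G_m=G_{m-1}\circ F_m$ on $\Omega_{N-m+1}$. Given $j+m\leq N$ and $\gamma<\Omega_{j+1}$, we put
\begin{equation*}
b^m_j=G_{m-1}(\Omega_{j+1}),\qquad\delta^m_j=(b_j^m)^\omega,\qquad F_m(\Omega_j+\gamma)=\vartheta_j(\delta^m_j+\gamma).
\end{equation*}
An ordinal $\xi$ of level $j$ is called $m$-critical if it is an $\varepsilon$-number above $\Omega_j$ and we have $\vartheta_j(\beta)<\xi$ for all $\beta\in H_j(\xi)\cap\delta^m_j$. It is called $m$-closed if we have $F_m(\eta)<\xi$ for all~$\eta<\xi$. We agree that every ordinal is $0$-closed.
\end{definition}

Note that $F_m$ and $G_m$ preserve levels. Hence $\Omega_j$ is $m$-closed, and $b^m_j$ is an $\varepsilon$-number of level $j+1$. Also, a supremum of $m$-critical ordinals of level~$j$ is $m$-critical, provided that it lies below~$\Omega_{j+1}$. Part~(a) of the next lemma ensures that $\delta^m_j+\gamma$ lies in the domain of~$\vartheta_j$.

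\begin{lemma}\label{lem:F}
The following holds for $m>0$ and $j+m\leq N$:
\begin{enumerate}[label=(\alph*)]
\item Any hull $H$ of level $i\leq j$ contains $b^m_j$ and $\delta^m_j$. If we have $i<j$ and $\gamma\in H$ has level~$j$, then we get $F_m(\gamma)\in H$.
\item For $\gamma$ of level $j$, the value $F_m(\gamma)$ is the least $m$-critical ordinal that exceeds $\gamma$ and all $F_m(\eta)$ with $\eta<\gamma$. In particular, $F_m$ and $G_m$ are strictly increasing.
\item Any value $\vartheta_j(\alpha)$ with $\alpha\geq b^m_j$ is $(m-1)$-closed. In particular this applies to the values of~$F_m$, and any $m$-closed ordinal is $(m-1)$-closed.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We argue by induction on~$m$. The ordinal $b=b^m_j$ arises from $\Omega_{j+1}\in H$ by applications of $F_{m-1},\dots,F_1$. So the induction hypothesis yields $b\in H$ and then $\delta_j^m=\omega^{\omega^{b+1}}\in H$. For $\gamma=\Omega_j+\gamma'\in H$ we have $\gamma'\in H$. If $i<j$, we can conclude by closure under~$\vartheta_j$.

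(b) Write $\gamma=\Omega_j+\gamma'$ and consider an $\varepsilon$-number $\xi>\Omega_j$ of level~$j$. By~(a) and Lemma~\ref{lem:hulls}, we have $\delta^m_j+\gamma'\in H_j(\xi)$ precisely if we have $\gamma<\xi$. In this case, $H_j(\xi)$ contains $\delta^m_j+\eta'$ for all $\eta'<\gamma'$. So the second condition in Definition~\ref{def:theta} says that $\xi$ is $m$-critical and exceeds $F_m(\eta)$ for $\Omega_j\leq\eta<\gamma$. For $\eta<\Omega_j$ we have $F_m(\eta)<\Omega_j$ in any case.

(c) We may assume $m>1$. From~(b) we get $\Omega_{j+1}<F_{m-1}(\Omega_{j+1})$, and applying $G_{m-2}$ yields $b^{m-1}_j<b^m_j$. Put $\xi=\vartheta_j(\alpha)$ and consider $\eta'<\xi$. As $b^m_j$ is an $\varepsilon$-number, we have $\delta^{m-1}_j+\eta'<b_j^m\leq\alpha$. The left side lies in $H_j(\xi)$, so that~(\ref{eq:theta}) yields $F_{m-1}(\Omega_j+\eta')<\xi$. Thus $\xi$ is $(m-1)$-closed. Since $F_m(\eta)>\eta$ is $(m-1)$-closed, we get $F_{m-1}(\eta)<F_m(\eta)$, which gives the last claim.
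\end{proof}

\section{Local operations on rankings}\label{sect:local}

In this section and the next we work in the planar case. We will show that our constructions on quasi-orders can be accompanied by constructions on rankings. Two properties of the latter will be needed. The first says that each value depends on finite data only, as in the case of a dilator. The second bounds the ordinals that can occur in such a value.

\begin{definition}\label{def:operator}
Let $V$ be one of $(\cdot)^*$, $T_m$, $T_m^-$ and $W_m$. An operator for $V$ assigns a ranking $V\rho$ of $V(X)$ to each ranking $\rho$ of a quasi-order~$X$ (possibly only when $|\rho|$ lies below a given bound).
\begin{enumerate}[label=(\roman*)]
\item The operator is local if $V(\rho\restriction\bad(Y))$ is the restriction of $V\rho$ to $\bad(V(Y))$, for any suborder $Y\subseteq X$.
\item It preserves a set $H$ of ordinals if $\rng(\rho)\subseteq H$ implies $\rng(V\rho)\subseteq H$.
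\end{enumerate}
An $m$-hull is a hull $H_i(\xi)$ such that we have $i+m\leq N$ and $\xi$ is $m$-closed.
\end{definition}

Both properties are inherited by compositions of operators. According to Lemma~\ref{lem:F}(c), any $m$-hull is an $(m-1)$-hull. Our starting point is a quantitative form of Higman's lemma (cf.~\cite{schuette-simpson,simpson88}).

\begin{proposition}\label{prop:higman}
There is a local operator $\rho\mapsto\rho^*$ for finite sequences that preserves all hulls and satisfies $|\rho^*|=\omega^{\omega^{|\rho|+1}}$. If $|\rho|$ is an $\varepsilon$-number, then this top is equal to $|\rho|^\omega$.
\end{proposition}
\begin{proof}
Let $\rho$ be a ranking of $X$. We refer to the elements of $X^*$ as words. For $\bs\in\bad(X)$ we put $X_\bs=\{x\in X\,|\,\bs\conc\langle x\rangle\text{ is bad}\}$ and introduce two formal factors. The factor $[\bs]$ stands for the words of length at most one over $X_\bs$ and has weight~$\rho(\bs)$. The factor $[\bs]^*$ stands for all words over $X_\bs$ and has weight $\omega^{\rho(\bs)+1}$. A pattern is a finite sequence of factors. It stands for the concatenation of the corresponding sets of words, and its weight is the natural sum of the weights of its factors.

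Given a factor $P$ and a non-empty word $v=\langle x_1,\dots,x_k\rangle$ in $P$, we define a pattern $P/v$. Writing $\bs_a=\bs\conc\langle x_a\rangle$, we put
\begin{equation*}
[\bs]/v=[\bs_1],\qquad[\bs]^*/v=[\bs_1]^*\,[\bs]\,[\bs_2]^*\,[\bs]\,\cdots\,[\bs]\,[\bs_k]^*.
\end{equation*}
The weight of $P/v$ is smaller than that of~$P$. In the second case this holds because each factor has weight at most $\omega^{\rho(\bs)}$. Furthermore, $P/v$ contains every word $u$ in $P$ with $v\not\leq u$. In the first case this is immediate. In the second we search $u$ for the first letter above $x_1$, then for the first later letter above~$x_2$, and so on. The search fails before it finds $k$ letters. The letters that were found go into factors $[\bs]$, the stretches around them go into the factors $[\bs_a]^*$, and any remaining factors receive the empty word.

To each $\bv\in\bad(X^*)$ we now assign a finite list of patterns, which together contain all words $u$ such that $\bv\conc\langle u\rangle$ is bad. For $\bv=\es$ the list consists of the single pattern $[\es]^*$. To pass from $\bv$ to a bad sequence $\bv\conc\langle v\rangle$, take the first pattern $P_1\cdots P_k$ in the list that contains~$v$. Split $v$ into words $v_a$ in $P_a$, choosing the lexicographically least sequence of lengths. Then replace this pattern by the patterns
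\begin{equation*}
P_1\cdots P_{a-1}\,(P_a/v_a)\,P_{a+1}\cdots P_k\qquad\text{for those $a$ with $v_a\neq\es$}.
\end{equation*}
If a word $u$ with $v\not\leq u$ splits into words $u_a$ in $P_a$, then $v_a\not\leq u_a$ must hold for some~$a$. So $u$ lies in one of the new patterns, as required.

Let $\rho^*(\bv)$ be the natural sum of the ordinals $\omega^w$, where $w$ runs through the weights of the patterns in the list for~$\bv$. Each step replaces a pattern by finitely many patterns of smaller weight. Hence $\rho^*$ is a ranking, and it has the indicated top. The list for $\bv$ involves only letters that occur in $\bv$, and it depends only on the order between them. This shows that the operator is local. It preserves hulls by Lemma~\ref{lem:hulls}(b).
\end{proof}

\section{From bad sequences to ordinals}\label{sect:upper}

The aim of this section is to prove the following result, which entails all our upper bounds.

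\begin{theorem}\label{thm:operators}
For $0<m\leq N$ there are local operators for $T_m^-$ and $T_m$, defined on the rankings with top below $\Omega_{N-m+1}$, which preserve all $m$-hulls and satisfy
\begin{equation*}
|T_m^-\rho|=F_m(|\rho|)\qquad\text{and}\qquad|T_m\rho|=G_m(|\rho|).
\end{equation*}
\end{theorem}

We argue by induction on $m$, starting with the identity as the operator for~$T_0$. So let us fix $m>0$ and assume that the operator for $T_{m-1}$ is given. By composing it with the one from Proposition~\ref{prop:higman}, we get a local operator for $W=W_m$ that preserves all $(m-1)$-hulls. For $j+m\leq N$ it sends a ranking with top $\Omega_{j+1}$ to a ranking with top~$\delta^m_j$. Before we give the details, we describe the construction of $T_m^-\rho$ informally.

\begin{summary}\label{sum:upper}
Consider a bad sequence $\bt=\langle\kappa(\tau_0),\dots,\kappa(\tau_{k-1})\rangle$ in $T^-_m(X)$, and let $S$ be the union of the supports $\supp(\tau_a)$. Then $\langle\tau_0,\dots,\tau_{k-1}\rangle$ is bad in~$W(S)$. If we had a ranking of $S$, we could apply the operator for $W$ and collapse the resulting ordinal with~$\vartheta_j$. The minimal bad sequence argument tells us where to find this ranking: a bad sequence in $S$ that starts in $\supp(\tau_a)$ can be appended to the first $a$ entries of $\bt$, after some entries have been deleted. The new sequence has a shorter term than $\bt$ in position~$a$. We may thus assume that its ordinal has already been computed. As in~\cite{freund-rathjen}, each value depends on finitely many earlier ones, and we verify during the recursion that these have the required order.

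Since $\vartheta_j$ is not monotone, we must keep its arguments inside the relevant hulls. For this purpose we pad them in two ways. A final summand records the earlier values. A factor $b^m_j$ makes the collapsed value $(m-1)$-closed, so that the operator for $W$ preserves its hull. The padding costs nothing, due to the absorption law $b^m_j\cdot\delta^m_j=\delta^m_j$. Finally, a bad sequence that starts with an atom continues over a part of~$X$ with smaller top, where a ranking is already available. This may lower the level, which is the reason to treat all levels at once.
\end{summary}

To make this precise, we define $T_m^-\rho$ by recursion on the top of~$\rho$. Let us fix a ranking $\rho$ of $X$ with top $\gamma=\Omega_j+\gamma'$ of level~$j$, where we have $j+m\leq N$. We assume that the claims about $T_m^-$ in Theorem~\ref{thm:operators} hold for all rankings with smaller top. For the rest of this section we abbreviate
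\begin{equation*}
T=T^-_m(X),\qquad b=b^m_j,\qquad\delta=\delta^m_j=b^\omega.
\end{equation*}
Given $x\in X$, we get a ranking $\rho_x$ of $X_x=\{y\in X\,|\,x\not\leq y\}$ by setting $\rho_x(\bs)=\rho(\langle x\rangle\conc\bs)$. Its top lies below~$\gamma$. If $\langle\overline x\rangle\conc\bu$ is bad in~$T$, then $\bu$ is a bad sequence in $T^-_m(X_x)$, by Lemma~\ref{lem:basic}(b).

We need some notation for a sequence $\bt=\langle t_0,\dots,t_{k-1}\rangle\in\bad(T)$. Write $\bt[a]$ for its initial segment of length~$a$. Let $\bx(\bt)$ list the elements $x$ such that $\overline x$ is an entry of $\bt$, and let $\btau(\bt)$ list the $\tau$ such that $\kappa(\tau)$ is an entry, both in the order of occurrence. Let $S(\bt)\subseteq T$ be the union of the supports of the entries of~$\btau(\bt)$. Then $\bx(\bt)$ is bad in $X$, and $\btau(\bt)$ is bad in $W(S(\bt))$ by Lemma~\ref{lem:decompose}.

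The index of $s\in S(\bt)$ is the least $a$ such that we have $t_a=\kappa(\tau)$ with $s\in\supp(\tau)$. Now consider a non-empty $\bs\in\bad(S(\bt))$, and let $a$ be the index of its first entry. We write $\bs^\uparrow$ for the subsequence of all entries with index at least~$a$. We write $d(\bs)$ for the number of elements of $S(\bt)$ that have index below~$a$ and do not occur in~$\bs$. The crucial observation is that
\begin{equation*}
\bt[a]\conc\bs^\uparrow\quad\text{is bad in }T.
\end{equation*}
Indeed, an entry $s$ of $\bs^\uparrow$ satisfies $s\leq t_{a'}$ for its index $a'\geq a$. So $t_e\leq s$ with $e<a$ would contradict the assumption that $\bt$ is bad.

\begin{definition}\label{def:r}
We define $r=T^-_m\rho$ on $\bad(T)$ by the following clauses:
\begin{enumerate}[label=(\roman*)]
\item We put $\alpha(\es)=\delta+\gamma'$ and $r(\es)=\vartheta_j(\alpha(\es))=F_m(\gamma)$.
\item If the first entry is an atom, we put $r(\langle\overline x\rangle\conc\bu)=(T^-_m\rho_x)(\bu)$.
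\item If the first entry of $\bt$ is compound, we define $\chi_\bt$ on $\bad(S(\bt))$ by
\begin{equation*}
\chi_\bt(\es)=\Omega_{j+1},\qquad\chi_\bt(\bs)=\omega\cdot r(\bt[a]\conc\bs^\uparrow)+d(\bs),
\end{equation*}
where $\bs\neq\es$ starts with an entry of index~$a$. We then put
\begin{align*}
\beta(\bt)&=(W\chi_\bt)(\btau(\bt)),\\
\eta(\bt)&=\rho(\bx(\bt)),\\
\zeta(\bt)&=\max\big(\{\eta(\bt)\}\cup\{\chi_\bt(\bs)\,|\,\es\neq\bs\in\bad(S(\bt))\}\big),\\
\alpha(\bt)&=b\cdot\big(1+(\beta(\bt)\oplus\eta(\bt))\big)+\zeta(\bt),
\end{align*}
and finally $r(\bt)=\vartheta_j(\alpha(\bt))$.
\end{enumerate}
\end{definition}

Let us explain why this is a finitary recursion. We write $\bu\prec\bt$ if the sequence of term lengths of $\bu$ is lexicographically smaller than that of~$\bt$, where proper initial segments count as smaller. In clause~(iii) we have $\bt[a]\conc\bs^\uparrow\prec\bt$, since the first entry of $\bs^\uparrow$ is a proper subterm of~$t_a$. Any bad sequence lies in $\bad(Z)$ for a finite set $Z\subseteq T$ such that $\kappa(\tau)\in Z$ implies $\supp(\tau)\subseteq Z$. The set $\bad(Z)$ is finite and contains all sequences to which clause~(iii) refers. So we can use recursion and induction along $\prec$ within each such set, and the values do not depend on~$Z$. It is not yet clear, however, that $\chi_\bt$ is a ranking or that $\alpha(\bt)$ lies in the domain of~$\vartheta_j$. These facts are part of the following proof.

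\begin{proposition}\label{prop:ranking}
The function $r$ is well-defined, and it is a ranking of $T$.
\end{proposition}
\begin{proof}
By induction along $\prec$ we show that $r(\bt)$ is defined and smaller than $r(\bu)$ whenever $\bt=\bu\conc\langle t\rangle$ is bad. In particular, all values will lie below $\Omega_{j+1}$. If $\bt$ starts with an atom $\overline x$, then the claim holds because $T^-_m\rho_x$ is a ranking with top $F_m(|\rho_x|)<F_m(\gamma)$. From now on we assume that $\bt$ starts with a compound term. We then have $r(\bu)=\vartheta_j(\alpha(\bu))$, whether or not $\bu$ is empty. Let us write $\xi$ for this value.

First we show that $\chi_\bt$ is a ranking of $S(\bt)$. Its values on non-empty sequences lie below $\Omega_{j+1}$. Now consider an extension of $\bs\neq\es$ by one entry, where $\bs$ starts with an entry of index~$a$. If the new entry has index below $a$, then $\bs^\uparrow$ is unchanged and $d(\bs)$ decreases. Otherwise $d(\bs)$ is unchanged and $\bs^\uparrow$ is extended, so that $r(\bt[a]\conc\bs^\uparrow)$ decreases by the induction hypothesis. Hence $\chi_\bt$ is a ranking and $\beta(\bt)$ is defined. For $\bu\neq\es$ we also observe that $\chi_\bu$ is the restriction of $\chi_\bt$ to $\bad(S(\bu))$.

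Next we establish $\alpha(\bt)<\alpha(\bu)$. Note that we have $\zeta(\bt)<\Omega_{j+1}\leq b$. If $\bu$ is empty, we use that $\btau(\bt)$ is not, which yields $\beta(\bt)<|W\chi_\bt|=\delta$. Since $\delta$ is a power of $\omega$ above $\Omega_{j+1}$, we get
\begin{equation*}
\alpha(\bt)<b\cdot\delta=\delta\leq\alpha(\es).
\end{equation*}
Now assume that $\bu$ is not empty. As the operator for $W$ is local, we have $\beta(\bu)=(W\chi_\bt)(\btau(\bu))$. If $t$ is compound, this yields $\beta(\bt)<\beta(\bu)$, while we have $\eta(\bt)=\eta(\bu)$. If $t$ is an atom, we get $\beta(\bt)=\beta(\bu)$ and $\eta(\bt)<\eta(\bu)$. In both cases the natural sum decreases, and $\alpha(\bt)<\alpha(\bu)$ follows.

In view of~(\ref{eq:theta}) it remains to prove $\alpha(\bt)\in H_j(\xi)$, which also shows that $r(\bt)$ is defined. We begin with the inequality $\zeta(\bt)<\xi$. If $\bu$ is empty, we have $\eta(\bt)=\gamma<F_m(\gamma)=\xi$. Otherwise $\alpha(\bu)\in H_j(\xi)$ and Lemma~\ref{lem:hulls} yield $\zeta(\bu)<\xi$, and we get $\eta(\bt)\leq\eta(\bu)\leq\zeta(\bu)<\xi$. Now let $\bs\in\bad(S(\bt))$ have first entry $s$ with index~$a$. If $a$ is smaller than the length of~$\bu$, then we have
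\begin{equation*}
\chi_\bt(\bs)\leq\chi_\bt(\langle s\rangle)=\chi_\bu(\langle s\rangle)\leq\zeta(\bu)<\xi.
\end{equation*}
Otherwise we have $\bt[a]=\bu$. All initial segments of $\bu\conc\bs^\uparrow$ precede $\bt$, so that the induction hypothesis yields $r(\bu\conc\bs^\uparrow)<r(\bu)=\xi$. As $\xi$ is an $\varepsilon$-number, we obtain $\chi_\bt(\bs)<\xi$ in this case as well.

We have thus shown $\zeta(\bt)<\xi$, which entails $\rng(\chi_\bt)\subseteq H_j(\xi)$. Due to $\alpha(\bu)\geq b$ and Lemma~\ref{lem:F}(c), the set $H_j(\xi)$ is an $(m-1)$-hull. It is therefore preserved by the operator for~$W$, so that it contains~$\beta(\bt)$. It also contains $\eta(\bt)$, $\zeta(\bt)$ and~$b$, the latter by Lemma~\ref{lem:F}(a). Now Lemma~\ref{lem:hulls}(b) yields $\alpha(\bt)\in H_j(\xi)$.
\end{proof}

To iterate the construction, we must check that it has the two properties from Definition~\ref{def:operator}.

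\begin{proof}[Proof of Theorem~\ref{thm:operators}]
We have seen that $r=T^-_m\rho$ is a ranking with top $F_m(\gamma)$. Concerning locality, consider a suborder $Y\subseteq X$ and a sequence $\bt\in\bad(T^-_m(Y))$. The restriction of $\rho$ to $\bad(Y)$ has the same top as~$\rho$. We show that it yields the same value on~$\bt$. In clause~(i) of Definition~\ref{def:r} this is immediate. In clause~(ii) it follows from locality for the ranking $\rho_x$ with smaller top. In clause~(iii) it follows by induction along~$\prec$, since $\bx(\bt)$ lies in $\bad(Y)$ and $S(\bt)$ is contained in $T^-_m(Y)$.

Now let $H=H_i(\xi)$ be an $m$-hull with $\rng(\rho)\subseteq H$. If we have $j\leq i$, then $\gamma\in H$ entails $\gamma<\xi$. Since $\xi$ is $m$-closed, all values of $r$ are at most $F_m(\gamma)<\xi$, so that they lie in~$H$. Let us thus assume $i<j$. Then we have $r(\es)\in H$ by Lemma~\ref{lem:F}(a). The values from clause~(ii) lie in $H$, because we have $\rng(\rho_x)\subseteq H$ and $\rho_x$ has smaller top. For clause~(iii) we use induction along~$\prec$. The induction hypothesis yields $\rng(\chi_\bt)\subseteq H$. As $H$ is an $(m-1)$-hull, we obtain $\beta(\bt)\in H$. Since $\eta(\bt)$, $\zeta(\bt)$ and $b$ lie in $H$ as well, we get $\alpha(\bt)\in H$. Closure under $\vartheta_j$ gives $r(\bt)\in H$.

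This completes the construction of the operator for $T_m^-$. Modulo the isomorphism~$\pi$ from Lemma~\ref{lem:decompose}, we can set $T_m\rho=T_{m-1}(T^-_m\rho)$. This composition is local, preserves all $m$-hulls, and has top $G_{m-1}(F_m(|\rho|))=G_m(|\rho|)$.
\end{proof}

A planar inequality between terms implies the unordered one. So any sequence that is bad in the unordered case is also bad in the planar case. By applying the theorem to a ranking with top $o(X)$, we obtain the following.

\begin{corollary}\label{cor:upper}
Let $X$ be a well quasi-order with $o(X)<\Omega_{N-m+1}$, where we have $0<m\leq N$. In both the planar and the unordered case, $T^-_m(X)$ and $T_m(X)$ are well quasi-orders with $o(T^-_m(X))\leq F_m(o(X))$ and $o(T_m(X))\leq G_m(o(X))$.
\end{corollary}

\section{From ordinals to trees}\label{sect:lower}

In this section we show that the bounds from Corollary~\ref{cor:upper} are attained. We work in the unordered case, since a quasi-embedding into the unordered trees is also one into the planar trees. Ordinals are considered as linear orders.

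\begin{summary}\label{sum:lower}
An ordinal $\xi$ of level $j$ that lies between two $m$-critical ordinals is built from smaller ones by a natural sum, by a power of~$\omega$, or as $\vartheta_j(\beta)$ with $\beta<(b^m_j)^\omega$. In the last case we write $\beta$ to the base $b^m_j$ and represent the digits by trees with $m-1$ labels. The atoms of these trees are ordinals below~$\xi$, which we replace recursively by their own trees. For this to reflect the order, the atoms must reveal the hulls in which $\beta$ lies. We therefore carry the following property through the induction on~$m$.
\end{summary}

\begin{definition}
Let $\gamma$ have level $j\leq N$. A function $f$ from an ordinal into $T_m(\gamma)$ is called faithful if we have
\begin{equation*}
\beta\in H\quad\Leftrightarrow\quad\supp(f(\beta))\subseteq H
\end{equation*}
for every argument $\beta$ and every hull $H$ of level below $j$ that contains~$\gamma$.
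\end{definition}

Up to and including Proposition~\ref{prop:extend}, we fix $m>0$ and $j$ with $j+m\leq N$. As before we write $W=W_m$, $b=b^m_j$ and $\delta=b^\omega$. We also assume that we have a faithful quasi-embedding
\begin{equation*}
g:b\to T_{m-1}(\Omega_{j+1}).
\end{equation*}

\begin{definition}\label{def:codes}
Consider an ordinal $\xi>\Omega_j$ of level $j$ that is not $m$-critical. We define its code $c(\xi)\in W(\Omega_{j+1})$ as follows:
\begin{enumerate}[label=(\roman*)]
\item If $\xi$ is no power of $\omega$, we choose $\xi_0,\xi_1<\xi$ with $\xi=\xi_0\oplus\xi_1$ and put $c(\xi)=\langle\overline{\xi_0},\overline{\xi_1}\rangle$.
\item If we have $\xi=\omega^{\xi_0}>\xi_0$, we put $c(\xi)=\langle\overline{\xi_0},\overline{\xi_0},\overline{\xi_0}\rangle$.
\item If $\xi$ is an $\varepsilon$-number, we consider the least $\beta\in H_j(\xi)\cap\delta$ with $\vartheta_j(\beta)\geq\xi$. For the least $k\geq4$ with $\beta<b^k$ we write
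\begin{equation*}
\beta=b^{k-1}\cdot\beta_1+\dots+b^0\cdot\beta_k\qquad\text{with }\beta_1,\dots,\beta_k<b.
\end{equation*}
We then put $c(\xi)=\langle g(p_1),\dots,g(p_k)\rangle$ with $p_a=\beta_1+\dots+\beta_a<b$.
\end{enumerate}
\end{definition}

In case~(iii), the ordinal $\beta$ exists because $\xi$ is not $m$-critical. Its minimality ensures that $\xi$ satisfies the conditions from Definition~\ref{def:theta}, so that we have $\xi=\vartheta_j(\beta)$. The partial sums $p_a$ are weakly increasing. This will allow us to recover the positions of the digits even though the sequence is unordered.

\begin{lemma}\label{lem:codes}
The following holds whenever $c(\xi)$ and $c(\xi')$ are defined:
\begin{enumerate}[label=(\alph*)]
\item We have $\supp(c(\xi))\subseteq\xi$.
\item A hull of level below $j$ contains $\xi$ precisely if it contains $\supp(c(\xi))$.
\item If $\lambda$ is $m$-critical of level $j$, then $\supp(c(\xi))\subseteq\lambda$ implies $\xi<\lambda$.
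\item If we have $c(\xi)\leq c(\xi')$ in $W(\Omega_{j+1})$, then we have $\xi\leq\xi'$.
\end{enumerate}
\end{lemma}
\begin{proof}
In cases (i) and (ii) of the definition, parts (a) to (c) follow from Lemma~\ref{lem:hulls}(b) and the fact that $\lambda$ is an $\varepsilon$-number. In case~(iii) we first show
\begin{equation}\label{eq:code}
\beta\in H\quad\Leftrightarrow\quad\supp(c(\xi))\subseteq H
\end{equation}
for any hull $H$ of level at most~$j$. We have $b=\omega^b\in H$. The exponents in the Cantor normal form of $\beta$ are the ordinals $b\cdot(k-a)+e$, where $e$ is an exponent in the normal form of~$\beta_a$. By Lemma~\ref{lem:hulls}(b) it follows that $H$ contains $\beta$ precisely if it contains all $\beta_a$, and hence precisely if it contains all~$p_a$. Now~(\ref{eq:code}) holds because $g$ is faithful. Part~(a) is obtained for $H=H_j(\xi)$ and part~(c) for $H=H_j(\lambda)$. Part~(b) follows from~(\ref{eq:code}) and Lemma~\ref{lem:hulls}(c).

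For part~(d), let $k\leq k'$ be the lengths of $c(\xi)$ and $c(\xi')$. Part~(a) and Lemma~\ref{lem:basic}(c) yield $\supp(c(\xi))\subseteq\xi'$. For $k=2<k'$ we can conclude $\xi<\xi'$, since $\xi'$ is a power of~$\omega$. The same holds for $k=3<k'$, where $\xi'$ is an $\varepsilon$-number. For $k=k'\in\{2,3\}$ we get $\xi\leq\xi'$, as natural sums and powers are monotone.

It remains to consider $k\geq4$, where we have $\xi=\vartheta_j(\beta)$ and $\xi'=\vartheta_j(\beta')$. We show $\beta\leq\beta'$. If we have $k<k'$, then the minimality of $k'$ yields $\beta<b^k\leq\beta'$. Now assume $k=k'$. As $g$ is a quasi-embedding, there is a permutation $h$ with $p_a\leq p'_{h(a)}$ for all~$a$. Both sequences are weakly increasing, so that we even get $p_a\leq p'_a$. If $a$ is the first position with $\beta_a\neq\beta'_a$, then the preceding partial sums agree, and we obtain $\beta_a<\beta'_a$. So $\beta\leq\beta'$ holds in any case. From~(\ref{eq:code}) we also get $\beta\in H_j(\xi')$. Now $\xi\leq\xi'$ follows by~(\ref{eq:theta}).
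\end{proof}

Using the codes, we can extend a quasi-embedding up to the next critical ordinal.

\begin{proposition}\label{prop:extend}
Assume that $\lambda$ is equal to $\Omega_j$ or $m$-critical of level~$j$, and let $\lambda^+$ be the least $m$-critical ordinal above~$\lambda$. Consider a quasi-embedding $f_0:\lambda\to T^-_m(X)$ and an element $e\in T^-_m(X)$ with $e\not\leq f_0(\eta)$ for all $\eta<\lambda$. Assume that we have $e=\kappa(\es)$, or that $e$ is an atom and $\lambda$ is $m$-critical. Then the recursive clauses
\begin{equation*}
f(\xi)=\begin{cases}
f_0(\xi)&\text{if $\xi<\lambda$},\\
e&\text{if $\xi=\lambda$},\\
\kappa\big(W(f\restriction\xi)(c(\xi))\big)&\text{if $\lambda<\xi<\lambda^+$}
\end{cases}
\end{equation*}
define a quasi-embedding $f:\lambda^+\to T^-_m(X)$.
\end{proposition}
\begin{proof}
The recursion is justified by Lemma~\ref{lem:codes}(a). We first note that $e\leq f(\xi)$ holds for all $\xi\geq\lambda$. For $e=\kappa(\es)$ this is true because $f(\xi)$ is compound. If $\lambda$ is $m$-critical and we have $\xi>\lambda$, then Lemma~\ref{lem:codes}(c) provides an $\eta\geq\lambda$ in $\supp(c(\xi))$. Inductively we get $e\leq f(\eta)\leq f(\xi)$.

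We now refute $f(\xi)\leq f(\xi')$ for $\xi'<\xi$, by induction on $\xi$ with a side induction on~$\xi'$. For $\xi<\lambda$ we use the assumption on~$f_0$. For $\xi'<\lambda\leq\xi$ the inequality would imply $e\leq f_0(\xi')$. For $\xi'=\lambda$ it fails because the root of $f(\xi)$ has children while $e$ is a single vertex. Finally, assume that we have $\lambda<\xi'$ and $f(\xi)\leq f(\xi')$. Lemma~\ref{lem:decompose} leaves two possibilities. The first is that $f(\xi)\leq f(\eta)$ holds for some $\eta\in\supp(c(\xi'))\subseteq\xi'$, against the side induction hypothesis. The second is
\begin{equation*}
W(f\restriction\xi)(c(\xi))\leq W(f\restriction\xi)(c(\xi')).
\end{equation*}
By the main induction hypothesis, $f\restriction\xi$ is a quasi-embedding. So Lemma~\ref{lem:basic}(d) yields $c(\xi)\leq c(\xi')$, which contradicts Lemma~\ref{lem:codes}(d).
\end{proof}

The next result discharges our assumption about $g$, since $\Omega_{j+1}$ is $(m-1)$-closed and we have $b^m_j=G_{m-1}(\Omega_{j+1})$.

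\begin{proposition}\label{prop:faithful}
Let $\gamma$ be $m$-closed of level $j$, where we have $j+m\leq N$. Then there is a faithful quasi-embedding of $G_m(\gamma)$ into $T_m(\gamma)$. For $m>0$ there is also a faithful quasi-embedding of $F_m(\gamma)$ into $T^-_m(\gamma)$.
\end{proposition}
\begin{proof}
We argue by induction on $m$. For $m=0$ we take the identity. For $m>0$, the induction hypothesis at level $j+1$ provides a function $g$ as above. If we have $\gamma>\Omega_j$, then $\gamma$ is the supremum of the ordinals $F_m(\eta)$ with $\Omega_j\leq\eta<\gamma$, so that it is $m$-critical. In any case, Lemma~\ref{lem:F}(b) shows that $F_m(\gamma)$ is the least $m$-critical ordinal above~$\gamma$. We apply Proposition~\ref{prop:extend} with $\lambda=\gamma$, $f_0(\eta)=\overline\eta$ and $e=\kappa(\es)$. This yields a quasi-embedding $f:F_m(\gamma)\to T^-_m(\gamma)$.

To see that $f$ is faithful, let $H\ni\gamma$ be a hull of level below~$j$. We show by induction on $\xi$ that $\xi\in H$ is equivalent to $\supp(f(\xi))\subseteq H$. For $\xi<\gamma$ the support is $\{\xi\}$, and for $\xi=\gamma\in H$ it is empty. For $\xi>\gamma$ it is the union of the sets $\supp(f(\eta))$ with $\eta\in\supp(c(\xi))$, so that we can conclude by Lemma~\ref{lem:codes}(b).

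The ordinal $\gamma_1=F_m(\gamma)$ has level $j$ and is $(m-1)$-closed, by Lemma~\ref{lem:F}(c). So the induction hypothesis gives a faithful quasi-embedding $f_1$ of $G_{m-1}(\gamma_1)=G_m(\gamma)$ into $T_{m-1}(\gamma_1)$. By Lemmas~\ref{lem:basic}(d) and~\ref{lem:decompose} we get a quasi-embedding
\begin{equation*}
\pi\circ T_{m-1}(f)\circ f_1:G_m(\gamma)\to T_m(\gamma).
\end{equation*}
The support of its value at $\beta$ is the union of the sets $\supp(f(\eta))$ with $\eta\in\supp(f_1(\beta))$. A hull of level below $j$ that contains $\gamma$ will also contain $\gamma_1$, by Lemma~\ref{lem:F}(a). Hence the composition is faithful because $f$ and $f_1$ are.
\end{proof}

We can now combine the two bounds into our main result.

\begin{theorem}\label{thm:main}
Let $X$ be a well quasi-order with $o(X)<\Omega_{N-n+1}$, where we have $0<n\leq N$. In both the planar and the unordered case we have
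\begin{equation*}
o(T^-_n(X))=F_n(o(X))\qquad\text{and}\qquad o(T_n(X))=G_n(o(X)).
\end{equation*}
\end{theorem}
Since $N$ was arbitrary, the theorem covers every $n>0$ and every $X$ with $o(X)<\aleph_\omega$. It also shows that the values of $F_n$ and $G_n$ do not depend on~$N$.
\begin{proof}
In view of Corollary~\ref{cor:upper}, it suffices to prove the lower bounds in the unordered case. We first show $o(T^-_n(\gamma))\geq F_n(\gamma)$ by induction on the ordinal $\gamma<\Omega_{N-n+1}$. Let $j$ be the level of~$\gamma$. If $\gamma$ is $n$-closed, and in particular for $\gamma=\Omega_j$, the claim holds by Proposition~\ref{prop:faithful}.

Next, assume that we have $\gamma=\eta+1$. The ordinal $\lambda=F_n(\eta)$ is $n$-critical, and Lemma~\ref{lem:F}(b) yields $F_n(\gamma)=\lambda^+$. By the induction hypothesis there is a quasi-embedding of $\lambda$ into $T^-_n(\eta)\subseteq T^-_n(\gamma)$. The atom $e=\overline\eta$ lies below no element of~$T^-_n(\eta)$, due to Lemma~\ref{lem:basic}(b). So Proposition~\ref{prop:extend} provides a quasi-embedding of $F_n(\gamma)$ into~$T^-_n(\gamma)$.

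In the remaining case, $\gamma>\Omega_j$ is a limit that is not $n$-closed. Then the supremum of the $F_n(\eta)$ with $\eta<\gamma$ is $n$-critical, and it exceeds both $\gamma$ and each~$F_n(\eta)$. It is thus equal to $F_n(\gamma)$, again by Lemma~\ref{lem:F}(b). We can conclude by the induction hypothesis, as each $T^-_n(\eta)$ is a suborder of $T^-_n(\gamma)$.

For a general $X$ we take a quasi-embedding of $o(X)$ into $X$. By Lemma~\ref{lem:basic}(d) it lifts to a quasi-embedding of $T^-_n(o(X))$ into $T^-_n(X)$, which yields the first equation. The second follows by induction on $n$, where the case of $T_0$ is trivial. Indeed, Lemma~\ref{lem:decompose} gives
\begin{equation*}
o(T_n(X))=o(T_{n-1}(T^-_n(X)))=G_{n-1}(F_n(o(X)))=G_n(o(X)).\qedhere
\end{equation*}
\end{proof}

Finally, we return to the orders that were introduced by Friedman.

\begin{corollary}\label{cor:friedman}
For any $n>0$, the finite trees with $n$ labels have maximal order type $G_n(0)$ under strong gap embeddings and $F_n(0)$ under weak gap embeddings. This holds for planar as well as for unordered trees.
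\end{corollary}
\begin{proof}
The first claim is the theorem for $X=\emptyset$. Let us write $s\leq_w t$ if there is a weak gap embedding of $s$ into~$t$. This holds precisely if we have $s\leq t'$ for some subterm $t'$ of $t$, possibly $t$ itself. When $s$ has root label zero, the condition on the root is vacuous, so that $s\leq_w t$ is equivalent to $s\leq t$. Hence $T^-_n(\emptyset)$ is a suborder of $(T_n(\emptyset),\leq_w)$.

Conversely, $t\mapsto0\star\langle t\rangle$ is a quasi-embedding of $(T_n(\emptyset),\leq_w)$ into $T^-_n(\emptyset)$. Indeed, $0\star\langle s\rangle\leq0\star\langle t\rangle$ implies $s\leq t$ or $0\star\langle s\rangle\leq t$, and in both cases we get $s\leq_w t$. So the two orders have the same maximal order type, which is $F_n(0)$ by the theorem.
\end{proof}

\end{document}
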